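\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A short proof of weighted Sobolev regularity]{A short proof of the weighted Sobolev regularity of the Bergman projection on the Hartogs triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of L.~Chen's theorem that the Bergman projection on the Hartogs triangle maps $W^{k,p}$ into $W^{k,p}$ with weight $\abs{z_2}^{kp}$, for all $k\ge0$ and $4/3<p<4$. It uses only rotation invariance, the monotonicity of integral means, and the unweighted $L^p$ estimate on the unit disc.
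\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and Background}

The Hartogs triangle is the domain
\[
\HH=\{(z_1,z_2)\in\mathbb{C}^2:\abs{z_1}<\abs{z_2}<1\}.
\]
Its Bergman projection $\cB$, the orthogonal projection of $L^2(\HH)$ onto the subspace of holomorphic functions, is given by the standard formula
\begin{equation}
\label{kernel}
\cB f(z)=\int_{\HH}B(z,\zeta)f(\zeta)\,d\zeta,\qquad
B(z,\zeta)=\frac{z_2\overline{\zeta}_2}{\pi^2(z_2\overline{\zeta}_2-z_1\overline{\zeta}_1)^2(1-z_2\overline{\zeta}_2)^2};
\end{equation}
see, for instance, \cite[\S4.1]{EM}. Integrals are taken with respect to Lebesgue measure. As usual, \eqref{kernel} also defines $\cB f$ when $f\notin L^2(\HH)$, provided the integral converges.

The boundary singularity at the origin restricts the regularity of $\cB$. It is bounded on $L^p(\HH)$ exactly when $4/3<p<4$, see \cite{C1,CZ}. Chakrabarti and Shaw \cite{CS} showed that it does not preserve $W^{1,2}(\HH)$, and proved weighted $L^2$ Sobolev estimates with a loss of derivatives. Chen \cite{C3} removed the loss and covered all $p\in(4/3,4)$. Later, Edholm and McNeal \cite{EM} proved that $\cB$ preserves the unweighted space $W^{1,p}(\HH)$ for $4/3<p<2$.

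\subsection{Results}

The weights in question are powers of $\delta(z)=\abs{z_2}$, which on $\HH$ is comparable to the distance to the origin.

\begin{definition}
Let $k\ge0$ be an integer, $1<p<\infty$, and $s\in\mathbb{R}$. The space $W^{k,p}(\HH,\delta^s)$ consists of the locally integrable functions $f$ on $\HH$ with
\[
\norm{f}_{k,p,s}^p=\sum_{\abs{\alpha}\le k}\int_{\HH}\abs{D^{\alpha}_{z,\overline{z}}f}^p\abs{z_2}^s\,dz<\infty,
\]
where $D^{\alpha}_{z,\overline{z}}$ denotes the weak derivative of multi-index $\alpha$ in $z_1,z_2,\overline{z}_1,\overline{z}_2$. For $s=0$ we write $W^{k,p}(\HH)$ and $\norm{f}_{k,p}$. The norm of $L^p(\HH)$ is written $\norm{f}_p$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{C3}.

\begin{theorem}[Chen]
\label{main}
Let $k\ge0$ be an integer and let $4/3<p<4$. There is a constant $C_{k,p}$ such that
\[
\norm{\cB f}_{k,p,kp}\le C_{k,p}\norm{f}_{k,p}\qquad\text{for all }f\in W^{k,p}(\HH).
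\]
\end{theorem}

Write $\DD_R=\{w\in\mathbb{C}:\abs{w}<R\}$ and $\DD=\DD_1$. Besides the formula \eqref{kernel}, we quote only two textbook facts in one variable.
\begin{enumerate}
\item[(A)] If $g$ is holomorphic on $\DD_R$ and $p>0$, then $\int_0^{2\pi}|g(re^{i\theta})|^p\,d\theta$ is a non-decreasing function of $r\in(0,R)$; see \cite[Chapter 1]{D}.
\item[(B)] The integral operator with kernel $\pi^{-1}(1-w\overline{\eta})^{-2}$ is bounded on $L^p(\DD)$ for $1<p<\infty$; see \cite[Chapter 2]{DS}.
\end{enumerate}
In particular, the case $k=0$ of the theorem is proved here and not assumed.

\begin{remark}
The proof in \cite{C3} moves all derivatives to a product domain, converts them there to tangential operators, and ends with a density theorem in a weighted Sobolev space. It quotes the $W^{k,p}$ regularity of the Bergman projection on $\DD$ and a weighted $L^p$ estimate from \cite{C2}. The proof below needs neither of these results, no change of variables in a differential operator, and no approximation of $f$. It also avoids the modified kernels and the Schur test of \cite{EM}.
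\end{remark}

\begin{remark}
Passing derivatives through the Bergman projection by means of rotations is an old idea, see Barrett \cite{B} and Straube \cite{S}. It is used in one variable of the product model in \cite{C3}. It is used directly on $\HH$, for first derivatives, in \cite[\S4.1]{EM}, which is the closest predecessor of Lemma \ref{commute}. The proof of Proposition \ref{Lp} is a condensed form of the argument of Chakrabarti and Zeytuncu \cite{CZ}, and Lemma \ref{weights} is an elementary quantitative version of a norm equivalence found there. What we add is the observation that the same lemma, applied on the discs $\abs{z_1}<\abs{z_2}$, reduces the estimate of every order to the case $k=0$.
\end{remark}

\subsection{Organization and Outline}

In section \ref{sec2} we compare power weights for holomorphic functions on a disc, and deduce that $\cB$ is bounded on $L^p(\HH)$. In section \ref{sec3} we commute $z_j\partial/\partial z_j$ past $\cB$. Together these bound $z_1^az_2^b\partial_{z_1}^a\partial_{z_2}^b\cB f$ in $L^p(\HH)$. In section \ref{sec4} a second comparison of weights replaces $z_1^a$ by $z_2^a$, which proves the theorem.

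\section{Compare the Weights}
\label{sec2}

\subsection{Power Weights on a Disc}

\begin{lemma}
\label{weights}
If $g$ is holomorphic on $\DD_R$, $p>0$, and $-2<s\le t$, then
\[
\frac{s+2}{R^s}\int_{\DD_R}\abs{g(w)}^p\abs{w}^s\,dw\le\frac{t+2}{R^t}\int_{\DD_R}\abs{g(w)}^p\abs{w}^t\,dw.
\]
\end{lemma}

\begin{proof}
Let $M(r)=\int_0^{2\pi}|g(re^{i\theta})|^p\,d\theta$. In polar coordinates, with $u=(r/R)^{s+2}$, the left side equals $R^2\int_0^1M(Ru^{1/(s+2)})\,du$. By (A), this is non-decreasing in $s$.
\end{proof}

\subsection{The $L^p$ Boundedness}

For $z,\zeta\in\HH$ we have $|z_2\overline{\zeta}_2-z_1\overline{\zeta}_1|\ge(\abs{z_2}-\abs{z_1})\abs{\zeta_2}$. Hence \eqref{kernel} and Cauchy's estimates give
\begin{equation}
\label{bound}
\abs{B(z,\zeta)}+\abs{\nabla_zB(z,\zeta)}\le C_K\abs{\zeta_2}^{-1}\qquad(z\in K,\ \zeta\in\HH)
\end{equation}
for each compact $K\subset\HH$. The integral $\int_{\HH}\abs{\zeta_2}^{-q}d\zeta=2\pi^2\int_0^1r^{3-q}\,dr$ is finite exactly when $q<4$. So if $f\in L^p(\HH)$ with $p>4/3$, then $f/\zeta_2\in L^1(\HH)$ by H\"older's inequality. Thus the integral in \eqref{kernel} converges, is holomorphic in $z$, and may be differentiated under the integral sign.

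\begin{proposition}
\label{Lp}
The operator $\cB$ is bounded on $L^p(\HH)$ for $4/3<p<4$.
\end{proposition}

\begin{proof}
Let $\cP$ be the integral operator on $\DD^2$ with kernel $\pi^{-2}(1-w_1\overline{\eta}_1)^{-2}(1-w_2\overline{\eta}_2)^{-2}$. It sends integrable functions to holomorphic ones, and it is bounded on $L^p(\DD^2)$ by (B) in each variable. Put $Uf(w)=w_2f(w_1w_2,w_2)$. The map $w\mapsto(w_1w_2,w_2)$ takes $\DD\times(\DD\setminus\{0\})$ bijectively onto $\HH$ with real Jacobian $\abs{w_2}^2$. Changing variables in \eqref{kernel} and in the norm gives
\begin{equation}
\label{transfer}
U\cB f=\cP Uf,\qquad\norm{f}_p^p=\int_{\DD^2}\abs{Uf}^p\abs{w_2}^{2-p}\,dw.
\end{equation}

Let $2\le p<4$. Apply Lemma \ref{weights} in the variable $w_2$, with $R=1$, $s=2-p$, and $t=0$. Since $1\le\abs{w_2}^{2-p}$, we get
\begin{align*}
\norm{\cB f}_p^p=\int_{\DD^2}\abs{\cP Uf}^p\abs{w_2}^{2-p}\,dw
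&\le\frac{2}{4-p}\int_{\DD^2}\abs{\cP Uf}^p\,dw\\
&\le C_p\int_{\DD^2}\abs{Uf}^p\,dw\le C_p\norm{f}_p^p.
\end{align*}

If $4/3<p<2$, the conjugate exponent $q$ lies in $(2,4)$. For $h\in C_c(\HH)$, the Hermitian symmetry of $B$ and Fubini's theorem, which applies by \eqref{bound}, give $\abs{\langle\cB f,h\rangle}=\abs{\langle f,\cB h\rangle}\le C_p\norm{f}_p\norm{h}_q$. Hence $\norm{\cB f}_p\le C_p\norm{f}_p$.
\end{proof}

\section{Commute the Differential Operators}
\label{sec3}

For $j=1,2$, set
\[
S_j=z_j\frac{\partial}{\partial z_j},\qquad
T_j=z_j\frac{\partial}{\partial z_j}-\overline{z}_j\frac{\partial}{\partial\overline{z}_j}.
\]
The operator $T_j$ annihilates smooth functions of $(\abs{z_1}^2,\abs{z_2}^2)$, and its formal transpose is $-T_j$. Its coefficients are polynomials and $\HH$ is bounded, so it maps $W^{m,p}(\HH)$ boundedly to $W^{m-1,p}(\HH)$ for every $m\ge1$.

\begin{lemma}
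\label{commute}
If $p>4/3$ and $f\in W^{1,p}(\HH)$, then $S_j\cB f=\cB T_jf$ for $j=1,2$.
\end{lemma}

\begin{proof}
Choose a smooth $\chi:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\zeta\in\HH$ put
\[
\chi_n(\zeta)=\chi\big(n(\abs{\zeta_2}^2-\abs{\zeta_1}^2)(1-\abs{\zeta_2}^2)\big).
\]
Then $\chi_n\in C_c^{\infty}(\HH)$, $T_j\chi_n=0$, and $\chi_n\to1$ pointwise on $\HH$.

The kernel $B$ is a rational function of $z_1\overline{\zeta}_1$ and $z_2\overline{\zeta}_2$. Therefore $-T_jB=S_jB$, where $T_j$ acts on $\zeta$ and $S_j$ acts on $z$. Fix $z\in\HH$. The definition of the weak derivative, with the test function $\chi_nB(z,\cdot)$, gives
\[
\int_{\HH}\chi_nB\,T_jf\,d\zeta=-\int_{\HH}T_j(\chi_nB)\,f\,d\zeta=\int_{\HH}\chi_n\,(S_jB)\,f\,d\zeta.
\]
As $n\to\infty$, the left side tends to $\cB T_jf(z)$ and the right side to $S_j\cB f(z)$, by \eqref{bound} and dominated convergence.
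\end{proof}

\section{Proof of the Main Theorem}
\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cB f$ is holomorphic, it suffices to estimate $g=\partial_{z_1}^a\partial_{z_2}^b\cB f$ for $a+b\le k$. The identity $z_j^{l+1}\partial_{z_j}^{l+1}=(S_j-l)z_j^l\partial_{z_j}^l$ and $a+b$ applications of Lemma \ref{commute} give
\begin{equation}
\label{identity}
z_1^az_2^b\,g=\cB F,\qquad\text{where}\quad F=\prod_{l=0}^{a-1}(T_1-l)\prod_{l=0}^{b-1}(T_2-l)\,f.
\end{equation}
Empty products are the identity, and $\norm{F}_p\le C_{k,p}\norm{f}_{k,p}$.

For $0<\abs{z_2}<1$, the function $g(\cdot,z_2)$ is holomorphic on the disc of radius $R=\abs{z_2}$. Lemma \ref{weights} with $s=0$ and $t=ap$ yields
\[
\abs{z_2}^{ap}\int_{\abs{z_1}<\abs{z_2}}\abs{g}^p\,dz_1\le\frac{ap+2}{2}\int_{\abs{z_1}<\abs{z_2}}\abs{z_1^ag}^p\,dz_1.
\]
Multiply by $\abs{z_2}^{bp}$ and integrate in $z_2$. Using $\abs{z_2}^{kp}\le\abs{z_2}^{(a+b)p}$, then \eqref{identity} and Proposition \ref{Lp}, we obtain
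\[
\int_{\HH}\abs{g}^p\abs{z_2}^{kp}\,dz\le\frac{ap+2}{2}\norm{\cB F}_p^p\le C_{k,p}\norm{f}_{k,p}^p.
\]
Summing over $a+b\le k$ proves the theorem.
\end{proof}

\begin{remark}
One more use of Lemma \ref{weights} determines all admissible powers of $\delta$. For $4/3<p<4$,
\[
\cB:W^{k,p}(\HH)\to W^{k,p}(\HH,\delta^s)\ \text{ is bounded}\iff s>(k+1)p-4.
\]
For sufficiency we may assume $(k+1)p-4<s\le kp$, since $\delta<1$. With the notation above, let $G=U(z_2^{a+b}g)$. By \eqref{transfer} and \eqref{identity} we have $w_1^aG=\cP UF$, and $UF\in L^1(\DD^2)$ because $F/z_2\in L^1(\HH)$. So $G(w_1,\cdot)$ extends holomorphically to $\DD$ for each $w_1\ne0$. Now
\[
\int_{\HH}\abs{g}^p\abs{z_2}^s\,dz=\int_{\DD^2}\abs{G}^p\abs{w_2}^{s+2-(a+b+1)p}\,dw,
\]
and the last exponent exceeds $-2$. By Lemma \ref{weights} in $w_2$, this integral is at most a constant times its value at $s=kp$, which Theorem \ref{main} controls.

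For necessity we use the example from \cite{C3}. By \eqref{transfer}, $\cB\overline{z}_2=1/(2z_2)$, and the $k$th derivative of this function in $z_2$ lies in $L^p(\HH,\delta^s)$ only if $(k+1)p-s<4$.

Taking $k=1$ and $s=0$ recovers the theorem of \cite{EM} quoted in the introduction.
\end{remark}

\begin{thebibliography}{Che17}

\bibitem[Bar82]{B} D. E. Barrett, Regularity of the Bergman projection on domains with transverse symmetries, \textit{Math. Ann.} \textbf{258} (1982), 441--446.

\bibitem[Che13]{C1} L. Chen, The $L^p$ boundedness of the Bergman projection for a class of bounded Hartogs domains, arXiv:1304.7898.

\bibitem[Che14]{C2} L. Chen, Weighted Bergman projection on the Hartogs triangle, arXiv:1410.6205.

\bibitem[Che17]{C3} L. Chen, Weighted Sobolev regularity of the Bergman projection on the Hartogs triangle, \textit{Pacific J. Math.} \textbf{288} no. 2 (2017), 307--318; arXiv:1502.04282.

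\bibitem[CS13]{CS} D. Chakrabarti and M.-C. Shaw, Sobolev regularity of the $\overline{\partial}$-equation on the Hartogs triangle, \textit{Math. Ann.} \textbf{356} no. 1 (2013), 241--258.

\bibitem[CZ16]{CZ} D. Chakrabarti and Y. E. Zeytuncu, $L^p$ mapping properties of the Bergman projection on the Hartogs triangle, \textit{Proc. Amer. Math. Soc.} \textbf{144} (2016), 1643--1653; arXiv:1410.1105.

\bibitem[Dur70]{D} P. L. Duren, \textit{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem[DS04]{DS} P. Duren and A. Schuster, \textit{Bergman Spaces}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem[EM20]{EM} L. D. Edholm and J. D. McNeal, Sobolev mapping of some holomorphic projections, \textit{J. Geom. Anal.} \textbf{30} (2020), 1293--1311; arXiv:1904.04383.

\bibitem[Str86]{S} E. J. Straube, Exact regularity of Bergman, Szeg\H{o} and Sobolev space projections in non-pseudoconvex domains, \textit{Math. Z.} \textbf{192} (1986), 117--128.

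\end{thebibliography}

\end{document}
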